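\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\smsh}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\twdl}{\widetilde}
\newcommand{\cov}[1]{\langle #1\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Test Spaces for Maps into Finite-Dimensional Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

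\begin{abstract}
Let $X$ be any connected CW complex. We prove that $\map_*(X,K)\sim *$ for every finite-dimensional complex $K$, unless $X$-nullification contracts some noncontractible finite-dimensional complex. The same holds with simply-connected complexes on both sides, and then it is also equivalent to ask that each map $\s^tX\to S^n$ become trivial after finitely many suspensions. This determines exactly which collections of spaces can take the place of the spheres in a theorem of Strom. It also removes his finite type hypothesis, and we weaken his hypothesis on $\pi_1(X)$ to one that is sharp for finite groups. An example shows that the conclusion does not extend to targets with locally finite cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Miller's solution of the Sullivan conjecture \cite{Miller} says that the pointed mapping space $\map_*(B\ZZ/p,K)$ is weakly contractible whenever $K$ is a finite-dimensional CW complex. Strom showed that such statements can be tested on spheres. Building on \cite{Strom03}, he proved the following \cite[Thm.~1]{Strom12}. If $X$ has finite type, and for some $k$ we have $\map_*(X,S^n)\sim *$ for all large $n\equiv 1$ mod $k$, then $\map_*(X,K)\sim *$ for every simply-connected finite-dimensional $K$. When $\pi_1(X)$ has no nontrivial perfect quotient, $K$ need not be simply-connected.

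We will find all the collections of spaces that can serve as such a test. A space $Y$ is \term{$X$-null} if $\map_*(X,Y)\sim *$. We say that $X$ \term{kills} a connected space $W$ if every $X$-null space is $W$-null. A noncontractible space cannot be both $X$-null and killed by $X$, and our main result says that among finite-dimensional complexes there is no other obstruction.

\begin{thm}\label{thm:main}
For any connected CW complex $X$, these conditions are equivalent:
\begin{enumerate}
\item $X$ kills no noncontractible simply-connected finite-dimensional CW complex;
\item for all $t\ge 0$ and $n\ge 2$, each map $\s^tX\to S^n$ becomes trivial after finitely many suspensions;
\item every simply-connected finite-dimensional CW complex is $X$-null.
\end{enumerate}
Conditions (1) and (3) remain equivalent when `simply-connected' is changed to `connected' in both. If $\pi_1(X)$ has no nontrivial superperfect\footnote{A group $G$ is \term{superperfect} if $H_1(G;\ZZ)=H_2(G;\ZZ)=0$.} quotient, then (3) as stated implies that all finite-dimensional CW complexes are $X$-null.
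\end{thm}

Adapting the terminology of \cite{Strom03}, we call $X$ a \term{Miller space} if it satisfies (3). Strom's hypothesis implies (2), since a map can be suspended until its target is one of his spheres, so Theorem \ref{thm:main} contains his theorem. In (2), however, the number of suspensions may depend on the map, and no mapping space is assumed to be contractible. Condition (1) gives the classification of test collections.

\begin{cor}\label{cor:test}
For a collection $\Y$ of spaces, these conditions are equivalent:
\begin{enumerate}[(a)]
\item every connected CW complex $X$ with $\map_*(X,Y)\sim *$ for all $Y\in\Y$ is a Miller space;
\item for each noncontractible simply-connected finite-dimensional complex $W$ there is a $Y\in\Y$ with $\map_*(W,Y)\not\sim *$.
\end{enumerate}
In (b) it is enough to consider rational spheres $W$ and finite complexes $W$ whose reduced homology has prime power order.
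\end{cor}

No finiteness of any kind is required of the spaces in $\Y$. For example, if $B$ is any connected space with nonzero reduced mod $p$ homology, then the single space $\om^\infty\s^\infty B$ suffices at the prime $p$. So does any simply-connected $B\ZZ/p$-null space with nonzero reduced mod $p$ homology.

The form of Theorem \ref{thm:main} was suggested by the dichotomy conjecture for Bousfield classes of spectra (see \cite{HP}), but the proof is unstable in an essential way. It combines the convergence of the Eilenberg--Moore spectral sequence \cite{Dwyer}, Bousfield's comparison of the nullifications with respect to a space and its suspension \cite{Bousfield}, and the nilpotence theorem \cite{HS}. After some preliminaries, we use these tools in Section \ref{sec:p} to treat finite torsion complexes, one prime at a time. Section \ref{sec:proof} passes from these to arbitrary wedges of spheres, at which point Strom's theory of resolving classes applies, and then deals with fundamental groups. Miller's theorem is not used until the last section. There we establish the examples above, show that the superperfect condition is sharp for finite groups, and construct a noncontractible Miller space of finite type that is itself $B\ZZ/p$-null and simply-connected.

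\section{Preliminaries}

\subsection{Notation}

Spaces and maps are pointed, and spaces are replaced by CW models when necessary. The letter $X$ always denotes a connected CW complex. We write $Y\cov{c}$ for the $c$-connected cover of the base component of $Y$.

For a prime $p$, let $\F_p$ be the collection of spaces equivalent to a simply-connected finite complex whose reduced integral homology is a finite $p$-group. The homotopy groups of such a space are finite $p$-groups. Until the end of Section \ref{sec:p} the prime is fixed, $\F=\F_p$, and $M=S^2\cup_pe^3$. Homology and cohomology have coefficients in $\FF_p$ unless others are shown.

\subsection{Nullification}

We need the following standard facts about the $X$-nullification functor $P_X$; see \cite{Bousfield,DF}. A connected space $W$ is killed by $X$ if and only if $P_XW\sim *$, and killing is transitive.
\begin{enumerate}[(N1)]
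\item The $X$-null spaces are closed under pointed homotopy limits, extensions by fibrations, and the functors $\map_*(D,-)$. In the language of \cite{Strom12} they form a \term{resolving kernel}.
\item The spaces killed by $X$ are closed under retracts, pointed homotopy colimits, extensions by fibrations, and smash product with any space.
\item $X$ kills its infinite symmetric product, and hence each of the spaces $K(H_j(X;\ZZ),j)$ with $j\ge1$.
\item If $\s X$ kills a simply-connected space $Y$, then $X$ kills $\om Y$.
\end{enumerate}
We also use a case of \cite[Thm.~7.2]{Bousfield}.
\begin{enumerate}[(N1)]
\setcounter{enumi}{4}
\item Let $U$ be a connected space such that $\twdl H_*(U;\ZZ)$ is $p$-torsion and vanishes below degree $n$, and such that $\twdl H^n(U)\neq0$. Then for connected $Y$ the homotopy fiber of $P_{\s^2U}Y\to P_{\s U}Y$ is an Eilenberg--Mac\,Lane space $K(G,n+1)$.
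\end{enumerate}

\subsection{Phantom Maps}

Sullivan's compactness theorem \cite[\S3]{Sullivan} rules out phantom maps into spaces with finite homotopy groups, with no condition on the domain. We use it in the following form.

\begin{lem}[Sullivan]\label{lem:compact}
Let $F\in\F$, and let $B$ be a CW complex with finite subcomplexes $B_\alpha$. Then the sets $[B_\alpha,F]$ are finite and $[B,F]\to\lim_\alpha[B_\alpha,F]$ is bijective.
\end{lem}

\subsection{Maps That Vanish in Homology}

The first of our two lemmas on this subject is a familiar consequence of the nilpotence theorem.

\begin{lem}\label{lem:nil}
Let $g:D\to D'$ be a map of finite complexes with $\twdl H_*(g)=0$. Then $g^{\smsh k}\smsh\id_W\simeq *$ for some $k\ge1$ and some noncontractible $W\in\F$.
\end{lem}

\begin{proof}
Choose $n\ge1$ such that $2p^n-2$ exceeds the dimensions of $D$ and $D'$. By the Atiyah--Hirzebruch spectral sequence, $g$ is zero in reduced Morava $K(i)$-homology for $n\le i\le\infty$. Let $V$ be a $p$-local finite spectrum of type $n$ \cite{Mitchell}, and let $\eta$ be the unit of its endomorphism ring spectrum $R=V\smsh V^\vee$. The stable map $g\smsh\eta:D\to D'\smsh R$ is zero in $K(i)$-homology for all $0\le i\le\infty$, so one of its smash powers, say the $k$th, is trivial \cite[Thm.~3]{HS}. Multiplying the copies of $R$ gives $g^{\smsh k}\smsh\eta=0$, and by duality $g^{\smsh k}\smsh\id_V=0$. A sufficiently high suspension of $V$ is the suspension spectrum of a space $W\in\F$ for which this nullhomotopy exists unstably.
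\end{proof}

The second lemma provides a universal example for homotopy classes with trivial Hurewicz image.

\begin{lem}\label{lem:universal}
For each $d\ge1$ there are an $N\ge1$, a finite complex $T$, and a map $g:S^{N+d}\to T$ with $\twdl H_*(g)=0$, having the following property. If $Y$ is any space and the adjoint $S^d\to\om^NY$ of a map $a:S^{N+d}\to Y$ is zero on $H_d$, then $a$ factors through $g$ up to homotopy.
\end{lem}

\begin{proof}
Let $H'$ be the $(d+1)$-skeleton of a connective CW spectrum of finite type representing $H\FF_p$, and let $J\to S^0$ be the fiber of the unit $S^0\to H'$. This map of finite spectra is zero in homology, and so is its shifted dual $g_0:S^d\to\s^dJ^\vee$. Take $N$ so large that $\s^Ng_0$ is represented by a map of finite complexes $g:S^{N+d}\to T$, both of dimension at most $2N-2$.

Given $a$, factor its adjoint through a map $b:S^d\to E$ to a finite complex, with $H_d(b)=0$. Since $\pi_d(H'\smsh E)\cong H_d(E)$, the stable class of $b$ lifts to $J\smsh E$. By duality, $b$ factors stably through $g_0$. The Freudenthal theorem then shows that $\s^Nb$ factors through $g$, and $a$ factors through $\s^Nb$.
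\end{proof}

\section{Finite Torsion Complexes in Resolving Kernels}\label{sec:p}

In this section we prove the $p$-primary part of Theorem \ref{thm:main}.

\subsection{Iterated Fibers of Finite Complexes}

We want to know that the cohomology classes of spaces such as $\om^kF$, with $F\in\F$, come from finite complexes after finitely many suspensions. The idea goes back to the geometric construction of the Eilenberg--Moore spectral sequence \cite{Rector}. In order to iterate it, we keep track of the way each space is assembled from finite complexes. We use the language of $\infty$-categories, so all limits and colimits here are homotopy limits and colimits.

Regard $\F$ as a full subcategory of pointed spaces. It is essentially small and has finite products. Let $\LL=\mathcal P_\Sigma(\F^{\op})^{\op}$ be the opposite of the $\infty$-category of functors from $\F$ to spaces that preserve finite products. By \cite[\S5.5.8]{Lurie}, in particular Propositions 5.5.8.10 and 5.5.8.15, it has these properties.
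\begin{enumerate}[(a)]
\item $\LL$ is pointed and complete. It contains $\F$ as a full subcategory, and the inclusion preserves finite products.
\item Each $Z\in\LL$ is the limit of the canonical diagram $\{F_i\}$ of objects of $\F$ under $Z$. The opposite $I$ of the indexing category has finite coproducts, so it is sifted, and
\[
\map_\LL(Z,F)\simeq\colim_{i\in I}\map_*(F_i,F)\qquad\text{for }F\in\F.
\]
\item If a functor from $\F$ to a complete $\infty$-category preserves finite products, then its right Kan extension to $\LL$ preserves all limits.
\end{enumerate}
Applying (c) to the inclusion of $\F$ in pointed spaces gives a limit-preserving functor $Z\mapsto|Z|=\lim F_i$. A morphism $\phi:Z\to\om^NF$ of $\LL$ thus determines a map of spaces $\hat\phi:\s^N|Z|\to F$.

Let $\LL_0$ be the smallest full subcategory of $\LL$ that contains $\F$ and is closed under taking fibers. If $D$ is a connected finite complex and $F\in\F$, induction on cells shows that the pointed cotensor $F^D$ lies in $\LL_0$. Therefore $\map_*(D,F)\simeq|Z|$ for some $Z\in\LL_0$.

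\begin{lem}\label{lem:detect}
Let $Z\in\LL_0$ and $z\in H^j(|Z|)$ with $j\ge1$. There are $N\ge0$, $F\in\F$ and a morphism $\phi:Z\to\om^NF$ in $\LL$ such that $\s^Nz$ is in the image of $\hat\phi^*$.
\end{lem}

\begin{proof}
By the K\"unneth theorem, the cochain functor $C^*$ takes finite products in $\F$ to coproducts of $E_\infty$-algebras over $\FF_p$. By (c), the functor $C(Z)=\colim_IC^*(F_i)$ takes all limits in $\LL$ to colimits of algebras. There is a natural map
\[
\theta:C(Z)\longrightarrow C^*(|Z|).
\]
We claim that for $Z\in\LL_0$ the map $\theta$ is an equivalence, $|Z|$ has finitely many components, and the homotopy groups of each component are finite $p$-groups. This holds for $Z\in\F$. Suppose that it holds for $Z_1$ and $Z_2$, and let $Z$ be the fiber of a morphism $Z_1\to Z_2$. The assertions about $|Z|$ follow from the exact homotopy sequence. The finite $p$-group $\pi_1(|Z_2|)$ acts nilpotently on each $H_i(|Z|)$, so Dwyer's theorem on the convergence of the Eilenberg--Moore spectral sequence \cite{Dwyer} gives
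\[
C^*(|Z|)\simeq C^*(|Z_1|)\otimes_{C^*(|Z_2|)}\FF_p .
\]
(Neither side changes when we discard everything lying over the other components of $|Z_2|$.) Since $C(Z)\simeq C(Z_1)\otimes_{C(Z_2)}\FF_p$, the claim follows.

Sifted colimits of algebras are computed in spectra. The reduced cochain spectrum of $F_i$ has $n$th space $\map_*(F_i,K(\FF_p,n))$, so
\[
H^j(C(Z))\cong\colim_n\pi_{n-j}\bigl(\colim_I\map_*(F_i,K(\FF_p,n))\bigr).
\]
For $n\ge2$, a homology decomposition expresses $K(\FF_p,n)$ as a sequential colimit of spaces $K_{n,r}\in\F$. Each $F_i$ is compact, so (b) gives
\[
H^j(C(Z))\cong\colim_n\colim_r\pi_{n-j}\map_\LL(Z,K_{n,r}).
\]
Hence $\theta^{-1}(z)$ is represented by a morphism $\phi:Z\to\om^{n-j}K_{n,r}$. By the definition of $\theta$, the composite of $\hat\phi$ with $K_{n,r}\to K(\FF_p,n)$ represents $\s^{n-j}z$.
\end{proof}

\subsection{A Stable Criterion}

Lemma \ref{lem:detect} lets us deduce unstable vanishing from information that is available only after suspension.

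\begin{prop}\label{prop:criterion}
Suppose that for every $N\ge0$, $F\in\F$ and $u:\s^NX\to F$ there are $k\ge0$, $F'\in\F$ and a map $e:\s^kF\to F'$ such that $e^*$ is surjective in cohomology and $e\circ\s^ku\simeq *$. Then every space in $\F$ is $X$-null.
\end{prop}

\begin{proof}
The hypothesis passes to the suspensions of $X$, so it is enough to show that each map $f:X\to F_0$ with $F_0\in\F$ is trivial. Call a morphism $Z\to F_0$ in $\LL_0$ a \term{stage} if $f$ lifts up to homotopy to a map $f':X\to|Z|$. The identity of $F_0$ is a stage.

Given a stage and a class $z\in H^j(|Z|)$ with $j\ge1$, we construct a stage $Z'\to Z\to F_0$ on which $z$ vanishes. Take $\phi:Z\to\om^NF$ from Lemma \ref{lem:detect}, and apply the hypothesis to $u=\hat\phi\circ\s^Nf'$. Since $\F$ is full in $\LL$, the resulting map $e$ defines a morphism $F\to\om^kF'$ of $\LL$. We obtain $\psi:Z\to\om^{N+k}F'$ with $\hat\psi=e\circ\s^k\hat\phi$. Let $Z'\in\LL_0$ be the fiber of $\psi$. Then $f'$ lifts to $|Z'|$ because $|\psi|\circ f'\simeq *$, and $z$ vanishes on $|Z'|$ because $\s^{N+k}z$ is in the image of $\hat\psi^*$.

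Any Postnikov section of $F_0$ is the top of a finite tower $Q_r\to\cdots\to Q_0=*$ whose fibers have the form $K(\FF_p,j)$ with $j\ge2$. If $|Z|\to Q_i$ is trivial for some stage, then $|Z|\to Q_{i+1}$ factors through such a fiber, and so it becomes trivial on a further stage. By induction $X\to Q_r$ is trivial. It follows that $f$ is trivial on every finite subcomplex of $X$, and $f\simeq *$ by Lemma \ref{lem:compact}.
\end{proof}

\subsection{Connected Covers of Mapping Spaces}

The next lemma is a form of Bousfield's principle that nullification preserves fibrations up to an error in low degrees \cite[\S8]{Bousfield}. We include a proof because we need a bound $c$ that is independent of $B$ and $D$.

\begin{lem}\label{lem:cover}
Assume that $\twdl H_*(X)\ne0$ and put $A=X\smsh M$. There is a $c\ge2$ with the following property. If $B$ is a $c$-connected space with $p$-torsion homotopy groups that is killed by $A$, and $D$ is a finite complex, then $A$ kills $\map_*(D,B)\cov{c}$.
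\end{lem}

\begin{proof}
Write $A=\s U$ with $U=X\smsh(S^1\cup_pe^2)$. The groups $\twdl H_i(U;\ZZ)\cong\twdl H_{i-1}(X)$ are $\FF_p$-vector spaces. Let $n$ be the first degree in which they are nonzero, and set $c=n+2$. By (N3), applied to the suspensions of $A$, the space $A$ kills $K(\FF_p,j)$ for $j\ge c-1$. Using extensions and filtered colimits, we see that it kills $K(G,j)$ for every $p$-torsion abelian group $G$ and every $j\ge c-1$.

Let $\T$ be the collection of spaces $Y$ such that $\pi_i(Y)$ is $p$-torsion for $i\ge2$ and $A$ kills $Y\cov{c}$. It contains $B$. Attaching an $i$-cell to a complex $D'$ to form $D$ gives a fiber sequence
\[
\om^iB\longrightarrow\map_*(D,B)\longrightarrow\map_*(D',B),
\]
so it suffices to show that $\T$ is closed under loops and extensions.

Let $Y\in\T$. By (N5), $P_{\s A}(Y\cov{c})$ is a $K(G,n+1)$. The nullification map from $Y\cov{c}$ to this space is trivial for connectivity reasons, so its universal property forces $G=0$. By (N4), $A$ kills $\om(Y\cov{c})$. The fiber sequence
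\[
K(\pi_{c+1}(Y),c-1)\longrightarrow(\om Y)\cov{c}\longrightarrow\om(Y\cov{c})
\]
now shows that $\om Y\in\T$.

Next let $Y'\to Y\to Y''$ be a fiber sequence with $Y',Y''\in\T$. The fiber $\Phi$ of $Y\cov{c}\to Y''\cov{c}$ sits in a fiber sequence $Y'\cov{c}\to\Phi\to K(G,c)$, where $G$ is a quotient of $\pi_{c+1}(Y'')$. Hence $A$ kills $\Phi$, and therefore $Y\cov{c}$. The torsion condition is clear, so $Y\in\T$.
\end{proof}

\subsection{Spaces That Kill No Finite Complex}

We first show that the spaces killed by such an $X$ cannot map to $|Z|$ nontrivially in homology. The use of smash powers is modeled on the proof of the thick subcategory theorem in \cite{HS}.

\begin{lem}\label{lem:invisible}
Suppose that $X$ kills no noncontractible space in $\F$. If $X$ kills $B$ and $Z\in\LL_0$, then every map $B\to|Z|$ is zero in reduced homology.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{lem:detect} gives a map $\s^NB\to F$, with $F\in\F$, that is nonzero in reduced homology. Choose a Spanier--Whitehead duality $F\smsh F^*\to S^n$ of finite complexes. It induces a perfect pairing in homology, so the composite
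\[
v:B'=\s^NB\smsh F^*\longrightarrow S^n
\]
is nonzero on $\twdl H_n$. The same is true of its restriction to some finite subcomplex. Let $C$ be the cofiber of $v$ and $C_0$ the cofiber of this restriction. Then $S^n\to C$ factors through a map of finite complexes $S^n\to C_0$ that is zero in reduced homology. By Lemma \ref{lem:nil}, the map
\[
h:S^{nk}\smsh W\longrightarrow C^{\smsh k}\smsh W
\]
is trivial for some $k$ and some noncontractible $W\in\F$.

Since $X$ kills $B'$, the map $S^n\to C$ induces an equivalence on $\map_*(-,Y)$ for every $X$-null $Y$. By (N1), maps with this property are closed under smash products, so $h$ has it too. As $h$ is trivial, $X$ kills $\s^{nk}W$, contrary to the hypothesis.
\end{proof}

To get from homology to homotopy, we apply this lemma to mapping spaces.

\begin{thm}\label{thm:p}
If $X$ kills no noncontractible space in $\F$, then every space in $\F$ is $X$-null.
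\end{thm}

\begin{proof}
We first find a noncontractible $V\in\F$ such that
\begin{equation}\label{eq:V}
[V\smsh\s^tX,F]=*\qquad\text{for all }t\ge0\text{ and }F\in\F. \tag{$*$}
\end{equation}
If $\twdl H_*(X)=0$, then $A=X\smsh M$ is contractible and we take $V=M$. Otherwise let $c$ be as in Lemma \ref{lem:cover}. Apply Lemma \ref{lem:universal} with $d=c+1$ to obtain $N$ and $g:S^m\to T$, where $m=N+d$.

We claim that if $B=A\smsh E$ for some CW complex $E$, and $F\in\F$, then
\[
(g\smsh\id_B)^*:[T\smsh B,F]\longrightarrow[\s^mB,F]
\]
is surjective. Let $f:\s^mB\to F$, and let $B_\alpha\subseteq B$ be a finite subcomplex. The restriction of $f$ defines a map $a:S^m\to\map_*(B_\alpha,F)$, whose $N$-fold adjoint is a composite
\[
S^{c+1}\longrightarrow\map_*(\s^NB_\alpha,\s^mB)\xrightarrow{\ f_*\ }\map_*(\s^NB_\alpha,F).
\]
The first map lifts to the $c$-connected cover of the middle space. The space $\s^mB$ is $c$-connected, has $p$-torsion homotopy groups, and is killed by $A$. So by Lemma \ref{lem:cover} this cover is killed by $A$, and hence by $X$. The last space has the form $|Z|$ with $Z\in\LL_0$, so Lemma \ref{lem:invisible} shows that the composite is zero on $H_{c+1}$. By Lemma \ref{lem:universal}, $a$ factors through $g$.

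Thus the set of classes in $[T\smsh B_\alpha,F]$ that pull back to the restriction of $f$ is nonempty. As $\alpha$ varies, these sets form a cofiltered system of nonempty finite sets, which has a nonempty limit. By Lemma \ref{lem:compact}, a point of the limit is represented by a map $\bar f:T\smsh B\to F$. The maps $\bar f\circ(g\smsh\id_B)$ and $f$ are homotopic on all finite subcomplexes, so they are homotopic by the same lemma. This proves the claim.

The map $g^{\smsh k}\smsh\id_B$ is, up to permutations of smash factors, a composite of $k$ maps to which the claim applies. It therefore induces a surjection on $[-,F]$ for every $k$. Choose $k$ and $W$ for $g$ as in Lemma \ref{lem:nil}, and take $B=A\smsh\s^tW$. Then $g^{\smsh k}\smsh\id_B$ is trivial, so $[\s^{mk}B,F]=*$. This establishes \eqref{eq:V} with $V=\s^{mk}W\smsh M$.

It remains to remove $V$. By the Hurewicz theorem there is a map $\iota:S^l\to V$ that is nonzero in reduced homology. Given $u:\s^tX\to F$, put $e=\iota\smsh\id_F:\s^lF\to V\smsh F$. Then $V\smsh F\in\F$ and $e^*$ is surjective. Moreover,
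\[
e\circ\s^lu=(\id_V\smsh u)\circ(\iota\smsh\id_{\s^tX})
\]
is trivial, because $\id_V\smsh u$ is trivial by \eqref{eq:V}. Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Two further steps lead from finite torsion complexes to all simply-connected finite-dimensional complexes. The first reaches the spheres. Write $\widehat S^n=\prod_p(S^n)^\smsh_p$ for $n\ge2$. Recall that if $\twdl H_*(X;\QQ)=0$, then every rational nilpotent space is $X$-null.

\begin{lem}\label{lem:spheres}
Suppose that for every prime $p$ the spaces in $\F_p$ are $X$-null. Then $\widehat S^n$ is $X$-null for all $n\ge2$. If in addition $\twdl H_*(X;\QQ)=0$, then so is $S^n$.
\end{lem}

\begin{proof}
The Moore spaces $S^n\cup_{p^r}e^{n+1}$ form a tower under $S^n$ whose maps have degree $p$ on the top cells. The map from $S^n$ to this tower is a pro-isomorphism in mod $p$ homology. The tower lemma \cite[III.6.4]{BK}, applied to the $r$th Postnikov section of the $r$th term, identifies the homotopy limit with $(S^n)^\smsh_p$. So $\widehat S^n$ is $X$-null by (N1). The second assertion holds because the fiber of $S^n\to\widehat S^n$ is a rational nilpotent space.
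\end{proof}

In \cite{Strom12}, infinite wedges of spheres are handled by a phantom map argument that requires $X$ to have finite type. We use instead the resolution of profinite sets by Stone--\v Cech compactifications, a device borrowed from condensed mathematics \cite{Scholze}.

\begin{prop}\label{prop:all}
Suppose that $\twdl H_*(X;\QQ)=0$ and that for every prime $p$ the spaces in $\F_p$ are $X$-null. Then $X$ is a Miller space.
\end{prop}

\begin{proof}
We begin with weak products of spheres. Let $Y=S^n$ with $n\ge2$; it is $X$-null by Lemma \ref{lem:spheres}. For a profinite set $T$ with finite quotients $T_\lambda$, put $Y(T)=\hocolim_\lambda Y^{T_\lambda}$. This simply-connected space is a contravariant functor of $T$, and $\pi_i(Y(T))$ is the group $C(T,\pi_i(Y))$ of locally constant functions.

Let $\beta J$ be the Stone--\v Cech compactification of a set $J$. On homotopy groups, the natural map $Y(\beta J)\to Y^J$ is the inclusion of the functions $J\to\pi_i(Y)$ with finite image into all functions. The cokernel is a rational vector space, since $\pi_i(Y)$ is finitely generated and $\ZZ^J$ is uniquely divisible modulo bounded functions. So the fiber of this map is a rational nilpotent space, and $Y(\beta J)$ is $X$-null by (N1).

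Every profinite set is the image of the Stone--\v Cech compactification of its underlying set. Hence each $T$ has a hypercover $T_\bullet\to T$ whose terms have the form $\beta J$. For any abelian group $G$, the sequence
\[
0\longrightarrow C(T,G)\longrightarrow C(T_0,G)\longrightarrow C(T_1,G)\longrightarrow\cdots
\]
is exact, by cohomological descent for proper hypercovers and the vanishing of higher sheaf cohomology on profinite sets (see \cite[\S\S5.3, 6.2]{Deligne} and \cite[Lecture III]{Scholze}). The homotopy spectral sequence \cite[X.6--7]{BK} of the cosimplicial space $Y(T_\bullet)$ is therefore concentrated on its zero line, and $Y(T)\sim\holim Y(T_\bullet)$. Thus $Y(T)$ is $X$-null.

Now let $T$ be the one-point compactification of a set $I$. The fiber of the evaluation $Y(T)\to Y$ at infinity is the weak product of $I$ copies of $Y$, so this weak product is $X$-null. An arbitrary weak product of simply-connected spheres is weakly equivalent to a product of such spaces, one for each $n$, so it is $X$-null as well.

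For wedges we adapt a tower argument of Dwyer (see \cite[Thm.~7]{Strom12}). Let $W_0=\bigvee_{i\in I}S^{n_i}$ be $r$-connected with $r\ge1$, and let $W_1$ be the fiber of its inclusion in the weak product. Then $W_1$ is $2r$-connected, and we claim that it is again a wedge of spheres. For finite $I$ this follows from Porter's description of the fiber as a wedge of suspensions of smash products of the spaces $\om S^{n_i}$ \cite{Porter}, together with the James splitting. In general, $W_1$ is the filtered homotopy colimit of the fibers $W_1(J)$ for finite $J\subseteq I$, and each of these is a retract of $W_1$. Collapsing individual spheres gives commuting idempotents on $\twdl H_*(W_1;\ZZ)$. They split it as a direct sum, over finite $J$, of subgroups of the free groups $\twdl H_*(W_1(J);\ZZ)$. So the homology of $W_1$ is free and spherical, which proves the claim.

Iterating, we get a tower $W_0\leftarrow W_1\leftarrow W_2\leftarrow\cdots$ with contractible homotopy limit. Since the weak products are $X$-null, $\map_*(X,-)$ turns each map of the tower into a weak equivalence. Hence $W_0$ is $X$-null.

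Finally, a resolving kernel that contains all simply-connected wedges of spheres contains all simply-connected finite-dimensional complexes, by \cite[Cor.~12(b)]{Strom12}. That result has no finite type hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2). It also implies (1), in both the simply-connected and the connected versions: if $K$ is $X$-null and killed by $X$, then $\id_K\simeq *$.

Assume (1). By Theorem \ref{thm:p}, the spaces in $\F_p$ are $X$-null for all $p$. The space $X\smsh S^2_\QQ$ is a simply-connected rational suspension, hence a wedge of rational spheres, and $X$ kills each of its summands. Rational spheres are finite-dimensional, so the wedge is trivial and $\twdl H_*(X;\QQ)=0$. Proposition \ref{prop:all} gives (3).

Assume (2). It says that the Spanier--Whitehead groups
\[
\colim_k[\s^{k+j}X,\s^kF],\qquad j\in\ZZ,
\]
vanish when $F$ is a sphere. These groups take cofiber sequences in $F$ to long exact sequences, so they vanish for all finite complexes $F$. The hypothesis of Proposition \ref{prop:criterion} therefore holds at every prime, with $e$ an identity map. By Proposition \ref{prop:all}, it remains to show that $\twdl H_*(X;\QQ)=0$.

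Let $n\ge3$ be odd. The fiber of $S^n\to\om^2S^{n+2}$ has finite homotopy groups, so it is also the fiber of $\widehat S^n\to\om^2\widehat S^{n+2}$, which is $X$-null by Lemma \ref{lem:spheres}. Hence a map $\s^tX\to S^n$ with trivial double suspension is trivial. This holds for every odd $n\ge3$, so (2) implies that all these spheres are $X$-null. Then so are the fibers $K(\widehat\ZZ/\ZZ,n-1)$ of the maps $S^n\to\widehat S^n$. Since $\widehat\ZZ/\ZZ$ is a nonzero rational vector space, $\twdl H_*(X;\QQ)=0$. We have shown that (1), (2) and (3) are equivalent.

\medskip

We turn to fundamental groups. Suppose that (3) holds and that $K$ is a connected finite-dimensional complex. A map $\s^tX\to K$ that is trivial on $\pi_1$ lifts to the universal cover, and so it is trivial. This is automatic for $t\ge1$. So if $K$ is not $X$-null, there is a map $f:X\to K$ that is nontrivial on $\pi_1$. To prove the last two assertions of the theorem, we deduce from such a map that $X$ kills a noncontractible finite-dimensional complex, and that $\pi_1(X)$ has a nontrivial superperfect quotient.

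Embed $\pi_1(K)$ in an algebraically closed group $\Gamma$ \cite{Scott}. Such groups are simple \cite{Neumann} and acyclic \cite{BDH}. The map $K\to B\Gamma$ factors through the $d$-skeleton $L_0$ for some $d\ge2$. The only reduced integral homology of $L_0$ is the free group $H_d(L_0;\ZZ)$, and it is generated by the attaching maps of the $(d+1)$-cells of $B\Gamma$. We may therefore attach $(d+1)$-cells along a basis to obtain an acyclic finite-dimensional complex $L$ with $\pi_1(L)=\Gamma$. It receives a map from $X$ that is nontrivial on $\pi_1$.

Let $Y$ be $X$-null. Any map $L\to Y$ annihilates the image of $\pi_1(X)$, and hence the whole simple group $\Gamma$. It lifts to the universal cover of the base component of $Y$, so it is trivial by obstruction theory, $L$ being acyclic. Since $\s L$ is contractible, $Y$ is $L$-null. Thus $X$ kills $L$.

For the second deduction, replace $K$ by a covering space so that $f$ maps $\pi_1(X)$ onto $G=\pi_1(K)\ne1$. By (3), $\s f\simeq *$. As in \cite{Strom12}, it follows that $H_1(K;\ZZ)=0$, so $G$ is perfect. The plus construction $K^+$ is simply-connected and finite-dimensional, so $f$ lifts to the fiber $\Phi$ of $K\to K^+$. This fiber is acyclic, and $\twdl G=\pi_1(\Phi)$ is a superperfect central extension of $G$. Let $H\subseteq\twdl G$ be the image of $\pi_1(X)$. Then $\twdl G$ is the product of $H$ and a central subgroup, so
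\[
\twdl G=[\twdl G,\twdl G]=[H,H]\subseteq H.
\]
Hence $\twdl G$ is a nontrivial superperfect quotient of $\pi_1(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
If (b) fails for $W$, then (a) fails for $X=W$. If (b) holds and all spaces in $\Y$ are $X$-null, then $X$ satisfies condition (1) of Theorem \ref{thm:main}. In the proof of that theorem, (1) was applied only to rational spheres and to spaces in the collections $\F_p$.
\end{proof}

\section{Discussion}

\subsection{Examples of Test Spaces}

Call $Y$ a \term{test space at $p$} if $\map_*(W,Y)\not\sim *$ for every noncontractible $W\in\F_p$. By Theorem \ref{thm:p}, these are exactly the spaces $Y$ for which $\map_*(X,Y)\sim *$ forces all spaces in $\F_p$ to be $X$-null. A rationally acyclic $X$ is thus a Miller space as soon as one test space at each prime is $X$-null.

\begin{prop}
Let $B$ be a connected space with $\twdl H_*(B;\FF_p)\neq0$.
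\begin{enumerate}[(a)]
\item $\om^\infty\s^\infty B$ is a test space at $p$.
\item If $B$ is simply-connected and $B\ZZ/p$-null, then $B$ is a test space at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\in\F_p$ be noncontractible. If $\om^\infty\s^\infty B$ were $W$-null, then the spectrum $W^\vee\smsh\s^\infty B$ would be bounded above with $p$-torsion homotopy groups, and hence $K(n)$-acyclic for all $0\le n<\infty$. It is a shift of a suspension spectrum, so it is harmonic \cite{HR}, and it would have to be zero. This contradicts the K\"unneth theorem, proving (a).

For (b), we first recall the argument of \cite{MN} that $[\s^tM,B]\ne0$ for infinitely many $t$. Otherwise there is a largest $n\ge2$ such that $\pi=\pi_n(B)$ is not uniquely $p$-divisible. The space $(\om^{n-2}B)\cov{1}$ is $B\ZZ/p$-null, and by obstruction theory its map to $K(\pi,2)$ induces an equivalence on $\map_*(B\ZZ/p,-)$. Hence $H^1(B\ZZ/p;\pi)=H^2(B\ZZ/p;\pi)=0$, which says that $\pi$ is uniquely $p$-divisible after all.

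Now consider the finite $p$-torsion spectra $V$ such that $[\s^tV,B]=0$ for all large $t$. This condition makes sense because high suspensions of $V$ are well-defined spaces. These spectra form a thick subcategory, which does not contain the Moore spectrum. If $B$ is $W$-null, the subcategory is nonzero, so by \cite[Thm.~7]{HS} it consists of the spectra of type greater than $h$, for some $h\ge1$.

By \cite[Thm.~9]{HS} there is a $V\in\F_p$ of type $h$ with a map $v:\s^dV\to V$, $d>0$, whose cofiber has type $h+1$. After suspending enough times, $v$ induces an equivalence $E\simeq\om^dE$, where $E=\map_*(V,B)$. The base component $E_0$ is then a noncontractible infinite loop space. It is $B\ZZ/p$-null, and it is $p$-complete because its homotopy groups are $p$-groups of bounded exponent. But McGibbon \cite{McGibbon} proved that $(P_{B\ZZ/p}E_0)^\smsh_p\sim *$ for every connected infinite loop space $E_0$ with torsion fundamental group (see also \cite{Levy}). This contradiction proves (b).
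\end{proof}

\subsection{The Limits of Theorem \ref{thm:main}}

Our hypothesis on $\pi_1(X)$ admits groups, such as the alternating group $A_5$, that are excluded in \cite{Strom12}. Among finite groups it cannot be weakened further.

\begin{prop}
Let $\pi$ be a finite group with a nontrivial superperfect quotient $G$. Then some Miller space of finite type with fundamental group $\pi$ has an essential map to a finite complex.
\end{prop}

\begin{proof}
The second homology of a finite presentation complex of $G$ is free and spherical. Attaching $3$-cells along a basis gives a finite acyclic complex $L$ with $\pi_1(L)=G$. Let $X$ be the homotopy pullback of $L\to BG\leftarrow B\pi$. It has finite type and fundamental group $\pi$, and the map $X\to L$ is essential because it is onto on $\pi_1$. Its fiber is the classifying space of a finite group. By Miller's theorem for finite groups and the Zabrodsky lemma \cite{Miller}, $\map_*(L,K)\sim\map_*(X,K)$ for every finite-dimensional $K$. The first of these spaces is weakly contractible when $K$ is simply-connected.
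\end{proof}

Lannes and Schwartz \cite{LS} extended Miller's theorem to simply-connected targets of finite type whose mod $p$ cohomology is locally finite over the Steenrod algebra. Theorem \ref{thm:main} has no such extension, even for domains of finite type: in the following example $\map_*(X,X)\not\sim *$.

\begin{thm}
For each prime $p$ there is a noncontractible simply-connected Miller space $X$ of finite type such that $H^*(X;\FF_p)$ is locally finite.
\end{thm}

\begin{proof}
Enumerate the pairs $(t_j,F_j)$, $j\ge0$, consisting of an integer $t\ge0$ and a homotopy type in $\F_p$. We construct a sequence $M=X_0\to X_1\to\cdots$ in $\F_p$ and increasing integers $d_i\ge\dim X_i$ such that
\begin{enumerate}[(a)]
\item $X_i\to X_{i+1}$ is an isomorphism on integral homology through degree $pd_i$;
\item $[\s^{t_j}X_{i+1},F_j]\to[\s^{t_j}X_i,F_j]$ is trivial for $j\le i$.
\end{enumerate}

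Given $X_i$ and $d_i$, let $\Pi$ be the $pd_i$th Postnikov section of $X_i$. A homology decomposition expresses $\Pi$ as the telescope of spaces $\Pi_r\in\F_p$, and $X_i\to\Pi$ factors through one of them. By (N2) and (N3), $B\ZZ/p$ kills $\Pi$, so $[\s^{t_j}\Pi,F_j]=*$ by Miller's theorem. The tower of finite sets $[\s^{t_j}\Pi_r,F_j]$ thus has trivial limit, and so it is pro-trivial. Hence $X_{i+1}=\Pi_r$ satisfies (a) and (b) for large $r$.

Let $X$ be the telescope of the $X_i$. By (a), it is noncontractible and of finite type, and its reduced integral homology is $p$-torsion. In particular it is rationally acyclic, and the spaces in $\F_\ell$ are $X$-null for primes $\ell\ne p$. The spaces in $\F_p$ are $X$-null by (b) and Lemma \ref{lem:compact}. So $X$ is a Miller space by Proposition \ref{prop:all}.

Finally, (a) gives $H^q(X;\FF_p)=0$ for $d_i<q\le pd_i$. By instability, a Bockstein or a single Steenrod square or power takes a class of degree $q\ge1$ either to zero or to a class of degree at most $pq$. The classes of degree at most $d_i$ therefore form a finite submodule, and these submodules exhaust $H^*(X;\FF_p)$.
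\end{proof}

We close with three questions that these results leave open.
\begin{enumerate}
\item Is every simply-connected space of finite Lusternik--Schnirelmann category with nonzero reduced mod $p$ homology a test space at $p$?
\item Which spaces are $X$-null for every Miller space $X$?
\item For which infinite groups $\pi$ does every Miller space with fundamental group $\pi$ map trivially to all finite-dimensional complexes?
\end{enumerate}

\end{document}
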